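\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}

\title{Fifth order contact characterizes envelopes\\ of congruent rotational cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize envelopes of congruent rotational cones without any general position assumption on the cones. A $C^\infty$ surface of nonvanishing Gaussian curvature is covered by curves along which it touches cones of a given opening angle if and only if, at each point, it has fifth order contact with such a cone in the space of planes. The order is optimal: no pointwise condition on derivatives of order at most four characterizes these surfaces. For $C^4$ and $C^5$ surfaces we give necessary and sufficient conditions for an open dense subset to be covered. This strengthens a theorem of Skopenkov, Bo, Barto\v n, and Pottmann and solves their problem on multiple conics.
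\end{abstract}

\section{Introduction}

In flank milling, a conical tool slides along a workpiece and touches it along a curve. A surface produced exactly in one pass is therefore an envelope of congruent rotational cones, and one would like to recognize such envelopes by a local test. The model is the classical test for ruled surfaces, which asks for a line with third order contact at each point. For cones, contact is measured in the space of oriented planes. In the isotropic model of Laguerre geometry the surface becomes the graph of a function $f$, and a cone becomes a conic.

Skopenkov, Bo, Barto\v n, and Pottmann \cite[Theorem~16]{SBBP} proved that fourth order contact with such a conic at each point is necessary. They proved sufficiency under two further hypotheses: the conic depends continuously on the point, and it is nowhere a multiple solution of the equations of third order contact. In \cite[Problem~15]{SBBP} they asked for a proof of sufficiency in the multiple case, and whether the surface is then an envelope of spheres.

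\subsection{Contributions and overview}

Our main result, Theorem~\ref{th-main}, is an equivalence with neither hypothesis. For $f\in C^\infty$, a curve of tangency with a cone passes through \emph{each} point if and only if there is a conic with \emph{fifth} order contact at each point. For $f\in C^5$, the same condition characterizes the surfaces with an open dense subset covered by such curves. For $f\in C^4$, the fifth order equation is replaced by the requirement that, at a generic point, the conic be nonmultiple or correspond to a principal direction. If the conics vary continuously, we again reach each point; this contains the sufficiency statement of \cite{SBBP}.

For every opening angle, the result is sharp in two respects. Fourth order contact is not sufficient, even for analytic surfaces, and neither is any other necessary fourth order condition imposed at each point (Theorem~\ref{th-four}). Thus the assertion proposed in \cite[Problem~15]{SBBP} is false; Corollary~\ref{cor-multiple} says exactly when its conclusion holds. Also, the statement about each point fails in the class $C^5$ (Theorem~\ref{th-C5}).

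Section~\ref{sec-model} rewrites the contact equations in terms of the support function and derives the identity on which everything rests. Section~\ref{sec-multiple} reconstructs the conics near a generic point, and Section~\ref{sec-cont} continues them to all points. The characterization is assembled in Section~\ref{sec-main}, and Section~\ref{sec-sharp} contains the counterexamples.

\subsection{Previous work}

\textbf{Order of contact.} The test for ruled surfaces is due to Monge, Cayley, and Salmon; see \cite{Katz}. Landsberg \cite{Landsberg} studied its analogues for linear spaces in analytic submanifolds, and Guth and Zahl \cite{GZ} treated algebraic curves on algebraic surfaces. Uljarevi\'c \cite{Ul} showed that contact of order $d(m+1)$ suffices for a smooth family of polynomial curves of degree $d$ and a proper analytic $m$-dimensional submanifold; for parabolas on a surface this gives order six. Contact of surfaces with Euclidean circles was investigated by Montaldi \cite{Montaldi}.

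\textbf{Envelopes of cones.} For the isotropic model we refer to \cite{PP,SBBP}. From \cite{SBBP} we take the equations of contact up to order four, the treatment of nonmultiple conics by differentiation along a direction field, and the selection of smooth branches near generic points. The passage from generic points to all points follows the plan of Massey's theorem on rulings of flat surfaces \cite{Massey}: one controls suitable invariants explicitly along a generator. The new difficulties here are that roots may be multiple and that several families of conics may coexist.

\section{Contact with cones, using the support function}\label{sec-model}

We first state the contact equations in the isotropic model. Then we move them to the frame bundle of the unit sphere, where their coefficients become constant.

\subsection*{Surfaces and cones}

Fix the opening angle $\theta\in(0,\pi/2)$, the angle between the axis and a ruling. Put
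$$
k=\tan\theta,\qquad \omega=\sqrt{1+k^2},\qquad \rho=\tfrac12(1+x^2+y^2),\qquad \bn(x,y)=(x,y,1-\rho)/\rho .
$$
The last map is the inverse stereographic projection. Our standing assumption is that of \cite{SBBP}.

\smallskip\noindent
\textbf{Condition (*)} The oriented surface $\Phi\subset\mathbb R^3$ has nowhere vanishing Gaussian curvature. Its oriented tangent planes are $\{\mathbf p:\langle\bn,\mathbf p\rangle=-f/\rho\}$, where $(x,y)$ ranges over an open disk $D$ and $f\in C^4(D)$.
\smallskip

The graph of $f$ is the isotropic image of $\Phi$, and $h=-f/\rho$ is the support function on $U=\bn(D)\subset S^2$. The point of $\Phi$ with normal $\bn$ is $\br=h\bn+\nabla h$. We use these maps to identify $\Phi$, $D$, and $U$.

A cone with vertex $\bm$ and unit axis vector $\bw$ is viewed as the family of oriented planes through $\bm$ whose normals satisfy $\langle\bn,\bw\rangle=\sin\theta$.

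\begin{definition}
A \emph{tangency curve} is a nondegenerate arc of a circle $\langle\bn,\bw\rangle=\sin\theta$ in $U$ on which $h=\langle\bm,\bn\rangle$ for a constant vector $\bm$. It \emph{passes through} each of its points other than the endpoints.
\end{definition}

In other words, the tangent planes of $\Phi$ along the curve belong to one cone. The curve then lies on this double cone, as formula \eqref{eq-vertex} below shows. We allow it to meet the vertex, which can happen only at isolated points.

\subsection*{The system of equations}

For $(x,y)\in D$ and an angle $\varphi$ put
$$
T=(\sin\varphi,-\cos\varphi),\qquad N=(\cos\varphi,\sin\varphi),\qquad \kappa=(k-x\cos\varphi-y\sin\varphi)/\rho .
$$
Subscripts $T,N$ denote directional derivatives with frozen directions; for instance, $f_{TN}=d^2f(T,N)$. Define
\begin{align*}
E_3&=f_{TTT}+3\kappa f_{TN},\\
E_4&=f_{TTTT}+6\kappa f_{TTN}+3\kappa^2(f_{NN}-f_{TT}),\\
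E_5&=f_{TTTTT}+10\kappa f_{TTTN}+15\kappa^2f_{TNN}-9\kappa^2f_{TTT}-12\kappa^3f_{TN},
\end{align*}
the last one for $f\in C^5$. Let a prime denote the derivative with respect to arc length $\ell$ along the circle or line with tangent $T$ and curvature $\kappa$. Since $T'=\kappa N$ and $N'=-\kappa T$, we have
\begin{equation}\label{eq-E}
E_3=f'''+\kappa^2f',\qquad E_4=E_3',\qquad E_5=E_4'.
\end{equation}
The solutions of $g'''+\kappa^2g'=0$ are the restrictions of linear combinations of $1,x,y,x^2+y^2$. Their graphs over the circle are the conics that represent cones. Exactly one of them has second order contact with the graph of $f$ at the given point, and it has contact of order $j$ if and only if $E_3=\dots=E_j=0$.

For $\kappa\ne0$, the substitution $(u,v)=N/\kappa$ turns the definition of $\kappa$ and the equations $E_3=E_4=0$ into the three equations of \cite[Theorem~16]{SBBP}. The conic is \emph{multiple} in the sense of \cite{SBBP} exactly when $\partial E_3/\partial\varphi=0$. The value $\kappa=0$ corresponds to cones with a normal $(0,0,-1)$, which we need not exclude.

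\begin{definition}
A solution $\varphi$ of $E_3=E_4=0$ is \emph{admissible} if $\partial E_3/\partial\varphi\neq0$ or $f_{TN}=0$.
\end{definition}

\subsection*{Passing to frames}

Let $M$ be the manifold of positive orthonormal frames $z=(\bn,\bt,\bs)$ with $\bn\in U$. It is a circle bundle over $U$ and carries the standard vector fields
$$
Z:\ \dot\bn=\bt,\ \dot\bt=-\bn;\qquad Y:\ \dot\bn=\bs,\ \dot\bs=-\bn;\qquad V:\ \dot\bt=\bs,\ \dot\bs=-\bt,
$$
where the third vector is fixed in each case. They satisfy $[V,Z]=Y$, $[V,Y]=-Z$, $[Z,Y]=V$. Write $z_\varphi$ for the image of $z$ under the flow of $V$ for time $\varphi$. Put $X=Z+kV$, so that
\begin{equation}\label{eq-comm}
[V,X]=Y,\qquad [X,Y]=\omega^2V-kX .
\end{equation}
An \emph{orbit} is a trajectory of $X$ in $M$. Along it the vector $\bw=\bn\sin\theta+\bs\cos\theta$ is constant, and $\bn$ traverses the circle $\langle\bn,\bw\rangle=\sin\theta$ with unit speed and angular frequency $\omega$. Every arc of such a circle in $U$ arises in this way.

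Regard $h$ as a function on $M$ with $Vh=0$, and set
$$
a=Z^2h+h,\qquad b=ZYh=YZh,\qquad c=Y^2h+h,\qquad F=X^3h+\omega^2Xh .
$$
Then $\br=h\bn+(Zh)\bt+(Yh)\bs$, $Z\br=a\bt+b\bs$, and $Y\br=b\bt+c\bs$. Hence the Gaussian curvature is $1/(ac-b^2)$, and $b=0$ means that $\bt$ and $\bs$ are principal directions. The commutation relations give
\begin{equation}\label{eq-codazzi}
Va=-Vc=2b,\qquad Vb=c-a,\qquad Ya=Zb,\qquad Zc=Yb.
\end{equation}
In particular, $b(z_\varphi)=b(z)\cos2\varphi+\frac12Vb(z)\sin2\varphi$, and the umbilics are the points with $b=Vb=0$. From $Xh=Zh$ and $X^2h=a-h+kYh$ we obtain
\begin{equation}\label{eq-F}
F=Xa+kb=Za+3kb,\qquad\text{whence}\qquad F(z)+F(z_\pi)=6kb(z).
\end{equation}

\begin{proposition}\label{prop-dict}
\textup{(a)} An orbit segment projects to a tangency curve if and only if $F=0$ on it.

\textup{(b)} Identify $(x,y,\varphi)$ with the frame whose vectors $\bt,\bs$ point along the images of $T,N$. Then
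$$
E_3=-F/\rho^2,\quad E_4=XE_3/\rho,\quad E_5=XE_4/\rho,\quad \partial/\partial\varphi=V,\quad f_{TN}=-b/\rho .
$$
\end{proposition}

\begin{proof}
(a) If $h=\langle\bm,\bn\rangle$ on the segment with $\bm$ constant, then $F=0$ because $X^3\bn=-\omega^2X\bn$. Conversely, the vector function
\begin{equation}\label{eq-vertex}
\bm=\br+(a/k)\,\bs\qquad\text{satisfies}\qquad \langle\bm,\bn\rangle=h,\quad X\bm=(F/k)\,\bs .
\end{equation}
So it is constant when $F=0$. The curve meets the vertex where $a=0$, and there $Xa=-kb\ne0$.

(b) The map $\bn(x,y)$ is conformal and orientation preserving, with line element $d\ell/\rho$. It sends a curve with normal $N$ and curvature $\kappa$ to one with geodesic curvature $\rho\kappa+\langle(x,y),N\rangle$. Thus the orbits correspond to the circles used in \eqref{eq-E}, and $d/d\ell=X/\rho$. Along an orbit, $E_3$ and $F$ are third order linear ordinary differential operators applied to $h$. They have the same kernel, namely the affine functions of $\bn$. Comparing leading coefficients gives $E_3=-F/\rho^2$. Finally, $E_3(\varphi)+E_3(\varphi+\pi)=6kf_{TN}/\rho$, which we compare with \eqref{eq-F}.
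\end{proof}

So a frame is admissible when $F=XF=0$ and either $VF\ne0$ or $b=0$. The explicit formulas also show that, on each fiber, $F$ and $XF$ are trigonometric polynomials in $\varphi$ of degrees at most $3$ and $4$. All the functions $V^jF$ are of class $C^1$.

\subsection*{The basic identity}

\begin{proposition}
On $M$ we have
\begin{gather}
VF=3Xb,\qquad XVb=Yb-kb-F,\label{eq-I1}\\
X^2b=2\omega^2b+YF-2kF.\label{eq-key}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq-comm}--\eqref{eq-F},
\begin{align*}
VF&=XVa+Ya+kVb=2Xb+Zb+kVb=3Xb,\\
XVb&=Xc-Xa=(Yb-2kb)-(F-kb),\\
YF&=XYa-[X,Y]a+kYb=X(Xb-kVb)-2\omega^2b+k(F-kb)+kYb .
\end{align*}
Substituting the second line into the third gives \eqref{eq-key}.
\end{proof}

\section{Reconstruction of conics near a generic point}\label{sec-multiple}

Here we split the zero set of $F$ into smooth pieces and decide which of them consist of orbits. For multiple roots the decision is made by \eqref{eq-key}.

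\subsection*{Sheets}

A \emph{sheet} is the image $S$ of a $C^1$ section of $M$ over an open subset of $U$. There are continuous functions $\lambda,q$ on $S$ such that $X+\lambda V$ and $Y+qV$ are tangent to $S$. Thus, for every $C^1$ function $g$ vanishing on $S$,
\begin{equation}\label{eq-tangent}
Xg=-\lambda\,Vg,\qquad Yg=-q\,Vg\qquad\text{on }S.
\end{equation}
The sheet is \emph{invariant} if $\lambda\equiv0$. An orbit meeting an invariant sheet stays in it as long as it stays in an open set in which the sheet is closed.

\begin{lemma}\label{lem-J}
Along an orbit segment in an invariant sheet, $q=\dot J/J$, where $J=\sin\omega(t-t_0)>0$ for some $t_0$.
\end{lemma}

\begin{proof}
Transport the tangent vector $Y+qV$ by the flow. The result $\alpha X+JY+KV$ is tangent to the sheet and not parallel to $X$. Hence $J\ne0$ and $q=K/J$. By \eqref{eq-comm}, $\dot J=K$ and $\dot K=-\omega^2J$. It remains to rescale $J$.
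\end{proof}

Call a point of $U$ \emph{regular} if it has a neighborhood $O$ of one of two types:
\begin{itemize}
\item[(A)] $F\equiv b\equiv0$ over $O$;
\item[(B)] $O$ contains no umbilics, and the zero set of $F$ over $O$ is a finite disjoint union of sheets over $O$, on each of which the multiplicity of the root of $F$ in the fiber is constant.
\end{itemize}

\begin{lemma}
The regular points form an open dense set.
\end{lemma}

\begin{proof}
Over an open set of umbilics we have $b\equiv0$. Then $F$ is constant on the fibers by \eqref{eq-I1}, and zero by \eqref{eq-F}.

Over a non-umbilic point, $F$ is not identically zero, again by \eqref{eq-F}. It is a real binary form of degree $6$ in $(\cos\frac\varphi2,\sin\frac\varphi2)$. The number of its distinct complex projective roots is bounded and lower semicontinuous, so it is locally constant on an open dense subset of the non-umbilic set. There the roots vary continuously with constant multiplicities. Each root is either always real or never real, since nonreal roots come in conjugate pairs. A real root of multiplicity $\mu$ is a simple zero of the $C^1$ function $V^{\mu-1}F$, so it traces a sheet by the implicit function theorem.
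\end{proof}

\subsection*{Multiple conics}

\begin{proposition}\label{prop-multiple}
If $F=VF=0$ on a sheet $S$, then on $S$
\begin{equation}\label{eq-mult}
XF=0,\qquad \lambda\,V^2F=-6\omega^2b,\qquad\text{and, for }h\in C^5,\qquad V^2F\cdot X^2F=36\,\omega^4b^2 .
\end{equation}
If $S$ lies over non-umbilic points, then it is invariant if and only if $b\equiv0$ on $S$.
\end{proposition}

\begin{proof}
By \eqref{eq-tangent}, we have $XF=YF=0$ and $XVF=-\lambda V^2F$ on $S$. On the other hand, \eqref{eq-I1} and \eqref{eq-key} give $XVF=6\omega^2b$ there. If $h\in C^5$, we may apply \eqref{eq-tangent} to $XF$ as well:
$$
X^2F=-\lambda VXF=-\lambda(XVF+YF)=\lambda^2V^2F .
$$
This proves \eqref{eq-mult}, and in particular $\lambda\equiv0$ implies $b\equiv0$. Conversely, if $b\equiv0$ on $S$, then $0=VF/3=Xb=-\lambda Vb$, and $Vb\ne0$ away from umbilics.
\end{proof}

\begin{proposition}\label{prop-generic}
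\textup{(a)} Let $z$ be a frame over a regular point. Suppose that $F$ vanishes on a nondegenerate orbit segment containing $z$, or that $h\in C^5$ and $F=XF=X^2F=0$ at $z$. Then $z$ is admissible.

\textup{(b)} If there are admissible frames over a dense subset of $U$, then every nonempty open subset of $U$ contains the projection of a nonempty invariant sheet on which $F=0$.
\end{proposition}

\begin{proof}
Over a neighborhood of type (A), all frames are admissible, and the orbits starting from a short curve of frames whose projection is transversal to $\bt$ form an invariant sheet. So consider a neighborhood $O$ of type (B), with sheets $S_i$.

(a) Only the case $VF(z)=0$ needs proof. An orbit segment in the zero set of $F$ stays in one sheet near $z$, so $\lambda(z)=0$. Under either hypothesis, \eqref{eq-mult} now gives $b(z)=0$.

(b) Let $O_i\subset O$ be the set over which the frame of $S_i$ is admissible. It is given by $XF=0$ if $S_i$ consists of simple roots, and by $b=0$ otherwise. These finitely many closed sets have dense union, so one of them has interior points. Over its interior, $S_i$ is invariant: by $XF=-\lambda VF$ in the simple case, and by Proposition~\ref{prop-multiple} in the multiple case. Since $O$ can be chosen inside any given open set, the claim follows.
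\end{proof}

\section{Continuation of conics}\label{sec-cont}

To reach an arbitrary point, we take a limit of the tangency curves just constructed. The issue is that these curves could become shorter and shorter. We rule this out first for smooth surfaces, and then for $C^4$ surfaces with a continuous choice of conics.

\subsection*{A continuation lemma}

A \emph{jet polynomial} is a polynomial, with constant coefficients, in the functions obtained from $h$ by applying the fields $Z,Y$ at most four times. This class contains $b,F,XF$, and it is preserved by $V$ and by the rotations $z\mapsto z_\varphi$.

\begin{lemma}\label{lem-rational}
Let $F=0$ on an invariant sheet of class $C^4$. Along each orbit segment in the sheet, a jet polynomial is a rational function of $e^{i\omega t}$, whose degree is bounded in terms of the degree of the polynomial only.
\end{lemma}

\begin{proof}
Locally, label the orbits in the sheet by a $C^4$ parameter $\sigma$, regarded as a function of $\bn$. By Proposition~\ref{prop-dict}, there are $C^4$ vector functions $\bw_0,\bm_0$ such that
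$$
\langle\bw_0(\sigma),\bn\rangle=\sin\theta,\qquad h=\langle\bm_0(\sigma),\bn\rangle .
$$
Put $j_0=\langle\bw_0'(\sigma),\bn\rangle$. Differentiating the first equation gives $j_0Z\sigma=-\langle\bw_0,\bt\rangle$ and $j_0Y\sigma=-\langle\bw_0,\bs\rangle$. Here $j_0\ne0$, because $\bw_0$ is not parallel to $\bn$. By induction, each derivative of $h$ of order at most four is a fixed polynomial in $1/j_0$, the entries of the frame, and the derivatives of $\bw_0,\bm_0$ at $\sigma$. Along an orbit, $\sigma$ is constant and the entries of the frame are trigonometric polynomials of degree at most one in $\omega t$. The resulting local rational expressions agree on overlaps, and hence coincide.
\end{proof}

\begin{lemma}\label{lem-cont}
Let $\psi$ be $F$ or $b$, let $G$ be a jet polynomial, and put
$$
\Lambda=G\cdot V\psi,\qquad S=\{z\in M:\ \psi(z)=0,\ \Lambda(z)\ne0\}.
$$
Suppose that $X\psi=F=0$ on $S$, and that $h\in C^\nu$ with $\nu$ large enough in terms of $\deg G$. Then $F$ vanishes on the whole orbit in $M$ through any frame of $S$.
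\end{lemma}

\begin{proof}
Let $L\ge2$ be the bound of Lemma~\ref{lem-rational} for $\Lambda$, and take $\nu\ge2L+4$. Then $\psi,\Lambda\in C^{2L}$. The set $S$ is locally an invariant $C^4$ sheet, and it is closed in $\{\Lambda\ne0\}$. Therefore an orbit meeting $S$ stays in $S$ as long as $\Lambda\ne0$.

Take an orbit $z(t)$ starting in $S$. Let $R\not\equiv0$ be the rational function of $e^{i\omega t}$ that initially equals $\Lambda(z(t))$. Consider the maximal time interval on which $\psi=F=0$ and $\Lambda=R$. Suppose that it ends at a time, say $t=0$, at which the orbit is still in $M$. By symmetry we may assume that this is the right endpoint.

The function $R$ is bounded to the left of $0$, so it is regular at $0$ and vanishes there to some order $j$ with $0\le j\le L$. Choose coordinates $(t,\mathbf y)\in\mathbb R\times\mathbb R^2$ in which $X=\partial/\partial t$ and the orbit is $\mathbf y=0$. Taylor's formula, with derivatives computed from the left, gives $\varepsilon,c_1>0$ such that
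$$
|\Lambda(t,0)|\ge c_1t^j,\quad |V\psi(t,0)|\ge c_1t^j\quad(0<t\le\varepsilon),\qquad \psi(t,0)=o(t^{2L}).
$$
For small $\tau>0$, follow the trajectory of $V$ through $(\tau,0)$. Since $V\psi$ is Lipschitz, $|V\psi|\ge c_1\tau^j/2$ for a time proportional to $\tau^j$ in both directions. Hence the trajectory contains a zero $(\tau',\mathbf y_\tau)$ of $\psi$ at distance $o(\tau^{2L-j})=o(\tau^L)$ from $(\tau,0)$. In particular $\tau'\ge\tau/2$. For $\tau'\le t\le\varepsilon$ and small $\tau$ we then have
$$
|\Lambda(t,\mathbf y_\tau)|\ge c_1(\tau/2)^j-O(|\mathbf y_\tau|)>0 .
$$
So this whole orbit segment lies in $S$. Letting $\tau\to0$, we find that $\psi(t,0)=0$ for $0<t\le\varepsilon$.

Thus $z(t)\in S$ for $0<t\le\varepsilon$. There $F=0$, and $\Lambda$ equals a rational function $R_1$ of degree at most $L$. The difference $R-R_1$ has degree at most $2L$ and vanishes at $0$ to order greater than $2L$. Hence $R_1=R$, which contradicts maximality.
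\end{proof}

\subsection*{Smooth surfaces}

\begin{proposition}\label{prop-smooth}
There is an absolute constant $\nu_0$ with the following property. If $h\in C^{\nu_0}$ and there are admissible frames over a dense subset of $U$, then a tangency curve passes through each point of $U$.
\end{proposition}

\begin{proof}
Fix $\bn_0\in U$; we may shrink $U$ around it. It suffices to find a set $S$ as in Lemma~\ref{lem-cont} whose projection has $\bn_0$ in its closure. Indeed, all orbits starting over points near $\bn_0$ exist in $M$ for $|t|\le\varepsilon$, with a common $\varepsilon>0$. By compactness of the fiber, a sequence of such segments starting in $S$ converges to a segment centered over $\bn_0$, and $F=0$ on it. The polynomials $G$ below have bounded degrees, which determines $\nu_0$.

For $z\in M$, write $F(z_\varphi)$ and $XF(z_\varphi)$ as binary forms $P_z$ and $Q_z$ of degrees $6$ and $8$ in $(p_1,p_2)=(\cos\frac\varphi2,\sin\frac\varphi2)$. Their coefficients are jet polynomials. Let $U_1\subset U$ be the open set where $P_z\ne0$. If $\bn_0\notin\overline{U_1}$, then $F\equiv0$ over a neighborhood of $\bn_0$ and we are done. On $U_1$ put
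$$
\delta=\deg\gcd(P_z,Q_z),
$$
which depends only on $\bn$. Recall that the Sylvester matrix of two binary forms of degrees $d_1,d_2$, the first nonzero, has rank $d_1+d_2-\deg\gcd$. In particular, $\delta$ is upper semicontinuous. Let $\delta_0$ be the least value that $\delta$ takes in every neighborhood of $\bn_0$, and shrink $U$ so that $\delta\ge\delta_0$ on $U_1$. Then $U_0=\{\delta=\delta_0\}$ is open and $\bn_0\in\overline{U_0}$.

\emph{Case 1: over points of $U_0$ arbitrarily close to $\bn_0$ there are frames with $F=XF=0\ne VF$.} Take $\psi=F$ and
$$
\widetilde P_z=(P_z-F(z)p_1^6)/p_2,
$$
a form of degree $5$. Let $G$ be the sum of the squares of the minors of size $14-\delta_0$ of the Sylvester matrix of $\widetilde P_z,Q_z$. Consider a frame with $F=0\ne VF$. Then $P_z=p_2\widetilde P_z$, and $p_2$ does not divide $\widetilde P_z$. So $\deg\gcd(\widetilde P_z,Q_z)$ equals $\delta-1$ if $XF=0$, and $\delta$ otherwise. Now $G\ne0$ means that this degree is at most $\delta_0-1$, that is, $XF=0$ and $\delta=\delta_0$. Hence $S$ consists precisely of the frames over $U_0$ with $F=XF=0\ne VF$, and it has the required properties.

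\emph{Case 2: after shrinking $U$, there are no such frames over $U_0$.} Then all admissible frames over $U_0$ satisfy $F=VF=b=0$. By density and compactness, there is a frame with these three properties over each point of $U_0$. Take $\psi=b$ and
$$
G(z)=G_0(z)\,VF(z_{\pi/2})\,VF(z_\pi)\,VF(z_{3\pi/2}),
$$
where $G_0$ is the sum of the squares of the minors of size $14-\delta_0$ of the Sylvester matrix of $P_z,Q_z$.

Let $z\in S$. Since $Vb\ne0$, its base point is not umbilic, and so lies in $U_1$. Since $G_0\ne0$, it lies in $U_0$. The only zeros of $b$ in the fiber are $z,z_{\pi/2},z_\pi,z_{3\pi/2}$, and $VF\ne0$ at the last three. Therefore $F=VF=0$ at $z$, and $Xb=0$ by \eqref{eq-I1}. So Lemma~\ref{lem-cont} applies.

It remains to show that the projection of $S$ is dense in $U_0$. By Proposition~\ref{prop-generic}(b), over any nonempty open subset of $U_0$ we find an invariant sheet with $F=0$, lying over regular points. These are of type (B), because $U_0\subset U_1$. The frames of the sheet are admissible, so $b=0$ and $Vb\ne0$ on it. By \eqref{eq-tangent}, $Zb=-kVb$ and $Yb=-qVb$ there. The three rotations replace the pair $(Zb,Vb)$ by $(-Yb,-Vb)$, $(-Zb,Vb)$, and $(Yb,-Vb)$. Since $VF=3(Zb+kVb)$, the last three factors of $G$ equal
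$$
3(q-k)Vb,\qquad 6k\,Vb,\qquad -3(q+k)Vb .
$$
By Lemma~\ref{lem-J}, $q=\omega\cot\omega(t-t_0)$ is strictly monotone along an orbit. Thus $G\ne0$ somewhere on the sheet.
\end{proof}

\subsection*{Continuously varying conics}

\begin{proposition}\label{prop-continuous}
Let $h\in C^4$. Let $\Sigma\subset M$ be the image of a continuous section over $U$, with $F=XF=0$ on $\Sigma$ and with admissible frames dense in $\Sigma$. Then each frame of $\Sigma$ is interior to an orbit segment on which $F=0$.
\end{proposition}

\begin{proof}
Put $\Omega=\Sigma\cap\{Xb\ne0\}$. Since $VF=3Xb$, the implicit function theorem and \eqref{eq-tangent} show that $\Omega$ is an invariant sheet, closed in $\{Xb\ne0\}$.

\emph{Step 1: the ends of orbit segments in $\Omega$.} By \eqref{eq-key} and \eqref{eq-tangent}, along such a segment
$$
\ddot b+3q\dot b=2\omega^2b .
$$
By Lemma~\ref{lem-J}, $q=\omega\cot\tau$ with $\tau=\omega(t-t_0)\in(0,\pi)$. The general solution is
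$$
b=\frac{\alpha}{1+\cos\tau}+\frac{\beta}{1-\cos\tau},
$$
and $(\alpha,\beta)\ne(0,0)$ because $\dot b\ne0$. Suppose that a maximal segment in $\Omega$ has an end $z_0\in M$. Then $\dot b=0$ at $z_0$. If $0<\tau<\pi$ at $z_0$, then $\ddot b=2\omega^2b$, and $b\ne0$ by uniqueness for the differential equation. If $\tau=0$, boundedness of $b$ forces $\beta=0$, and $\ddot b=\omega^2b/2\ne0$. The case $\tau=\pi$ is symmetric. In all cases,
\begin{equation}\label{eq-end}
b\cdot X^2b>0\qquad\text{at }z_0 .
\end{equation}

\emph{Step 2: passing an end.} Let $z_0$ be a forward end; backward ends are treated symmetrically. Replacing $h$ by $-h$ if necessary, we assume $b>0$ and $X^2b>0$ near $z_0$. Admissible frames near $z_0$ then lie in $\Omega$, so $\Omega$ is dense in $\Sigma$ there. Since $Xb$ increases along orbits, there is $\varepsilon>0$ with the following property. Frames of $\Sigma$ near $z_0$ with $Xb>0$ stay in $\Sigma$ for times in $[0,\varepsilon]$, and those with $Xb<0$ stay in $\Sigma$ for times in $[-\varepsilon,0]$. The same holds for limits of such frames.

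Suppose that $Xb\le0$ on $\Sigma$ near $z_0$. Then, for small $t>0$, the flow for time $-t$ maps a fixed small closed disk in $\Sigma$ centered at $z_0$ into $\Sigma$, and this map is uniformly close to the identity. By Brouwer's theorem, its image contains $z_0$. So the forward orbit of $z_0$ lies in $\Sigma$ for small $t>0$. But $Xb>0$ on it, a contradiction.

Hence $z_0$ is a limit of frames of $\Sigma$ with $Xb>0$. Its forward orbit therefore stays in $\Sigma$ and re-enters $\Omega$ with $b>0$ and $\dot b>0$. At a further end we would have $b>0\ge\ddot b$, contrary to \eqref{eq-end}. Thus every orbit meeting $\Omega$ lies entirely in $\Sigma$. Passing to the limit proves the proposition for all frames in $\overline\Omega$.

\emph{Step 3: the remaining frames.} Replace $U$ by the open set under $\Sigma\setminus\overline\Omega$. Now $Xb=0$ on $\Sigma$, and $b=0$ on $\Sigma$ by density of admissible frames. The part of $\Sigma$ where $Vb\ne0$ is an invariant sheet. Along its orbits, \eqref{eq-I1} and \eqref{eq-tangent} give $XVb=-qVb$, so $J\cdot Vb$ is constant. Consequently $|Vb|$ is bounded away from zero, and these orbits never leave the sheet. By passing to the limit, we cover the closure of the non-umbilic set. Over the remaining open set of umbilics, $F\equiv0$.
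\end{proof}

\section{Surfaces enveloped by a family of cones: characterization}\label{sec-main}

We now return to the isotropic model and collect the results.

\begin{theorem}[characterization of envelopes of congruent cones]\label{th-main}
Assume \textup{(*)} and fix $\theta\in(0,\pi/2)$. The following conditions are equivalent:
\begin{enumerate}
\item The union of the curves of tangency with cones of opening angle $\theta$ is dense in $\Phi$.
\item An open dense subset of $\Phi$ is locally foliated by the tangency curves of a one-parameter $C^1$ family of such cones.
\item For a dense set of points $(x,y)\in D$, the system $E_3=E_4=0$ has a real solution $\varphi$ with $\partial E_3/\partial\varphi\ne0$ or $f_{TN}=0$.
\end{enumerate}
If $f\in C^5$, they are also equivalent to:
\begin{enumerate}
\item[4.] For each $(x,y)\in D$, the system $E_3=E_4=E_5=0$ has a real solution $\varphi$.
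\end{enumerate}
If $f\in C^\infty$, or merely $f\in C^{\nu_0}$ for a certain absolute constant $\nu_0$, they are also equivalent to:
\begin{enumerate}
\item[5.] Through each point of $\Phi$ there passes a curve of tangency with a cone of opening angle $\theta$.
\end{enumerate}
Condition \textup{5} also holds for $f\in C^4$ whenever $E_3=E_4=0$ has a continuous solution $\varphi\colon D\to\mathbb R/2\pi\mathbb Z$ that is admissible on a dense set. In that case one can take the cones determined by $\varphi$.
\end{theorem}

\begin{proof}
We translate by Proposition~\ref{prop-dict}. Since the regular points form an open dense set, Proposition~\ref{prop-generic}(a) gives $1\Rightarrow3$ and $4\Rightarrow3$. Proposition~\ref{prop-generic}(b) gives $3\Rightarrow2$: on an invariant sheet with $F=0$, the axis $\bw$ and the vertex $\bm$ are $C^1$ and constant along orbits. The implications $2\Rightarrow1$ and $5\Rightarrow1$ are clear. Under condition 1, the equations $F=XF=X^2F=0$ are solvable over a dense set, and hence everywhere by compactness of the fibers. This is $1\Rightarrow4$. Proposition~\ref{prop-smooth} gives $3\Rightarrow5$, and the last assertion is Proposition~\ref{prop-continuous}.
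\end{proof}

\begin{remark}
By condition 2 and Proposition~\ref{prop-generic}(a), one may replace ``dense'' by ``open and dense'' in condition 3. The sufficiency part of \cite[Theorem~16]{SBBP} is the special case of the last assertion in which $\partial E_3/\partial\varphi\ne0$ and $\kappa\ne0$ everywhere.
\end{remark}

\begin{corollary}[the multiple case]\label{cor-multiple}
Assume \textup{(*)}, and let $\varphi$ be a continuous solution of $E_3=E_4=\partial E_3/\partial\varphi=0$ on $D$. Each of the corresponding conics has an arc around its contact point on the graph of $f$ if and only if $f_{TN}\equiv0$. In that case these tangency curves are locally circular arcs on $\Phi$, and a sphere touches $\Phi$ along each of the arcs.
\end{corollary}

\begin{proof}
If the arcs lie on the graph, then $b=0$ at the regular points by Proposition~\ref{prop-generic}(a), and so everywhere. The converse is Proposition~\ref{prop-continuous}. Step~3 of its proof shows that $b=0$ along the orbit segments obtained. Then $Xa=F-kb=0$ and $X(\br-a\bn)=0$, while $a\ne0$ because $ac-b^2\neq0$. So the sphere with center $\br-a\bn$ and radius $|a|$ is constant along the segment.
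\end{proof}

\section{Sharpness}\label{sec-sharp}

Both examples are specified by their support functions. Near a point where $ac-b^2\ne0$ and $\bn\ne(0,0,-1)$, such a function defines a surface satisfying (*). Write $\zeta,\xi,\eta$ for the third coordinates of $\bn,\bt,\bs$. Then $\zeta^2+\xi^2+\eta^2=1$, $X\zeta=\xi$, and $X\xi=k\eta-\zeta$. For $h=H(\zeta)$ one finds
\begin{equation}\label{eq-rot}
F=\xi\bigl(H'''\xi^2+3H''(k\eta-\zeta)\bigr),\qquad b=H''\xi\eta,
\end{equation}
and the principal radii are $H-\zeta H'$ and $H-\zeta H'+(1-\zeta^2)H''$.

\subsection*{Fourth order conditions do not suffice}

\begin{theorem}\label{th-four}
For each $\theta\in(0,\pi/2)$ there is an analytic surface of negative Gaussian curvature, satisfying \textup{(*)}, with the following properties.

\textup{(a)} The system $E_3=E_4=0$ has an analytic solution $\varphi$ on $D$, but the surface contains no tangency curve.

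\textup{(b)} At each point, the $4$-jet of $f$ is also the $4$-jet of an analytic function whose surface is foliated by tangency curves.

Consequently, no condition on the $4$-jet of $f$, imposed at each point, characterizes envelopes of cones of opening angle $\theta$.
\end{theorem}

\begin{proof}
(a) For $\sin\theta<\zeta<1$ put
$$
g(\zeta)=\frac{\zeta-\sqrt{\omega^2\zeta^2-k^2}}{k}.
$$
This is the smaller of the two positive roots of $g^2-2\zeta g/k+1-\zeta^2=0$, so $0<g<\sqrt{1-\zeta^2}$. Choose $H$ with
$$
H''=\exp\int\frac{3k}{2g}\,d\zeta .
$$
Add a constant to $H$ so that the principal radii have opposite signs at a chosen point, and restrict to a small disk around that point. By \eqref{eq-rot},
$$
F=\frac{3kH''}{2g}\,\xi\Bigl(1-\zeta^2-\eta^2+2g\eta-\frac{2\zeta g}{k}\Bigr)=-\frac{3kH''}{2g}\,\xi\,(\eta-g)^2 .
$$
The zero set of $F$ consists of four disjoint analytic sheets: two given by $\eta=g$ and two by $\xi=0$. On the first two, $dF=0$, so $E_3=E_4=0$. However, $b=H''\xi g\ne0$ there, so $\lambda$ vanishes nowhere by \eqref{eq-mult}. On the other two, $X\xi=\pm k\sqrt{1-\zeta^2}-\zeta<0$. Thus $X$ is transversal to all four sheets, and no orbit segment lies in the zero set of $F$.

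(b) Take an analytic curve $z(\sigma)$ in a sheet $\eta=g$ whose projection passes through the given point transversally to $\bt$. Let $\bn(\sigma,t)$ be the projection of the orbit of $z(\sigma)$. Then $(\sigma,t)$ are analytic local coordinates on the sphere. With $\bm$ as in \eqref{eq-vertex}, define
$$
\tilde h(\bn(\sigma,t))=\langle\bm(z(\sigma)),\bn(\sigma,t)\rangle .
$$
The curves $\sigma=\mathrm{const}$ are tangency curves for $\tilde h$. The difference $u=h-\tilde h$ equals $\langle\bm(t)-\bm(0),\bn(t)\rangle$ along each orbit. By \eqref{eq-vertex} it vanishes at $t=0$ together with $u_t$ and $u_{tt}$. Moreover $u_{ttt}+\omega^2u_t=F=O(t^2)$. Hence $u=O(t^5)$, and the two functions have the same $4$-jet along $t=0$. In particular, $\tilde h$ also defines a surface of negative curvature near the point.
\end{proof}

This surface is not touched by spheres along conics of the required type, since such conics would be tangency curves. So both parts of \cite[Problem~15]{SBBP} have negative answers. There is no conflict with condition 3 of Theorem~\ref{th-main}: that condition involves only $4$-jets, but it is not imposed at each point.

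\subsection*{Five derivatives do not suffice at exceptional points}

\begin{theorem}\label{th-C5}
For each $\theta\in(0,\pi/2)$ there is a surface of negative Gaussian curvature, with $f\in C^5$, that satisfies conditions \textup{1--4} of Theorem~\ref{th-main} but not condition \textup{5}.
\end{theorem}

\begin{proof}
We glue two helical envelopes along the equator $\zeta=0$. Let $\chi$ be the longitude, so that $X\chi=\eta/(1-\zeta^2)$. For a constant $\gamma\in(0,\cos\theta)$ put
$$
\Delta(\zeta)=\cos^2\theta-\gamma^2+2\gamma\zeta\sin\theta-\zeta^2,\qquad
\Psi(\zeta)=\int_0^\zeta\frac{\gamma-p\sin\theta}{(1-p^2)\sqrt{\Delta(p)}}\,dp .
$$
The third coordinate $\zeta\sin\theta+\eta\cos\theta$ of $\bw$ is constant along orbits. Near the equator, the frames where it equals $\gamma$ and $\xi>0$ form an invariant sheet. On this sheet $\xi\cos\theta=\sqrt\Delta$, and $\chi-\Psi(\zeta)$ is constant along orbits. Therefore, for any constant $C$, the analytic function
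$$
h^+=\chi\zeta+H(\zeta),\qquad H=-\zeta\Psi+C\bigl(\sqrt{\Delta}-\sqrt{\Delta(0)}\bigr),
$$
restricts to a linear combination of $1,\zeta,\xi$ on each of these orbits. So its function $F$ vanishes on the sheet.

We choose $C$ and $\gamma$ so that $H''(0)=H''''(0)=0$. Write $\Delta/\Delta(0)=1+2\alpha\zeta-\beta\zeta^2$, where $\beta=1/(\cos^2\theta-\gamma^2)$ and $\alpha=\beta\gamma\sin\theta$. Let $\Psi_j$ and $s_j$ be the Taylor coefficients of $\Psi$ and $\sqrt\Delta$. Since $(\sqrt\Delta)''$ is a nonzero multiple of $\Delta^{-3/2}$, we have $s_2\ne0$, and
$$
\frac{s_4}{s_2}=\frac{\beta+5\alpha^2}{4},\qquad
\frac{\Psi_3}{\Psi_1}=\frac13\Bigl(1+\beta\sin^2\theta+\frac\beta2+\frac{3\alpha^2}2\Bigr).
$$
We take $C=\Psi_1/s_2$ and need the two ratios to be equal. This reduces to
$$
(3-4\gamma^2)(\cos^2\theta-\gamma^2)=9\gamma^2\sin^2\theta,
$$
which has a root in $(0,\cos\theta)$ by the intermediate value theorem. With this choice, $H(\zeta)+H(-\zeta)=O(\zeta^6)$.

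Nevertheless, $H$ is not odd. Indeed, $H''=R/\sqrt\Delta$ for a rational function $R$, and $R\ne0$ because it has a double pole at $\zeta=-1$. If $H$ were odd, $\Delta(\zeta)/\Delta(-\zeta)$ would be the square of a rational function. But its numerator and denominator have simple roots and no common root.

Put $h^-=\chi\zeta-H(-\zeta)$, which arises from $-h^+$ by reflection in the equator. Let $h=h^+$ for $\zeta\ge0$ and $h=h^-$ for $\zeta\le0$. Then $h\in C^5$. On the equator, the frame with $\xi=0$, $\eta=1$ has $a=0$ and $b=1$, so the Gaussian curvature is $-1$ there. Restrict to a small disk centered on the equator. Both open halves are foliated by tangency curves, so conditions 1--4 hold.

No tangency curve passes through a point of the equator. If one crossed it transversally, then by analyticity both $h^+$ and $h^-$ would equal the same function $\langle\bm,\bn\rangle$ on the curve, and $H$ would be odd. A frame tangent to the equator has $\zeta=\xi=0$, and there $F=3\,X\chi\cdot X^2\zeta=3k\ne0$.
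\end{proof}

\section{Conclusion and future research}

Envelopes of congruent rotational cones are characterized by contact of order five, and by no pointwise condition of lower order. The fifth order equation serves only to discard multiple solutions in non-principal directions. A numerical test based on the equations of \cite{SBBP} can therefore be completed by checking the second order condition $f_{TN}=0$ on regions where the root is multiple.

We have not determined the least smoothness $\nu_0$ for which the tangency curves pass through each point. It is finite by Proposition~\ref{prop-smooth} and at least $6$ by Theorem~\ref{th-C5}. It would also be interesting to find the optimal order of contact when the opening angle is allowed to vary.

\end{document}
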